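\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CGU}{C_{\mathrm{GU}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Jo}{\mathrm{Jo}}
\newcommand{\vol}{\mathrm{vol}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The Capacity of Geometrically Uniform Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study {\it geometrically uniform (GU)} frames generated by arbitrary finite groups, regarded as codes for the Gaussian channel. These are the group codes of Slepian. They are shown to stay bounded away from the Shannon capacity at every signal-to-noise ratio $P>0$.

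The largest rate that GU codes achieve is then determined for large $P$. It equals $\frac12\log(P/\log P)+\kappa+o(1)$, where $\kappa$ is the exponent of the densest high-dimensional sphere packings. Non-abelian generating groups thus asymptotically double the rate available from abelian ones, yet the gap to capacity is unbounded.

Finally, we show that this doubling is impossible in terms of minimum distance. In high dimension $n$, a unit-norm GU frame with minimum distance $\delta$ has at most $(c/\delta)^{n/2}$ vectors, which abelian groups attain up to the value of $c$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A geometrically uniform (GU) frame is the orbit of one vector under a finite group of isometries. Eldar and B\"olcskei \cite{EB} developed the theory of these frames for abelian groups. They examined distance properties with a view to code design, and proposed non-abelian groups as a subject for further work.

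As codes for the Gaussian channel, GU sets go back to Slepian \cite{S68} and Forney \cite{F91}. They are the Euclidean counterpart of linear codes, in that all codewords have the same surroundings and the same error probability. Linear codes achieve the capacity of the binary symmetric channel. The basic question about GU codes is whether they likewise achieve the Gaussian capacity $C(P)=\frac12\log(1+P)$ at signal-to-noise ratio (SNR) $P$. To our knowledge this has been open since the codes were introduced.

For abelian groups the answer is known. Such codes cannot beat phase-shift keying (PSK), so their rate is at most $\frac14\log P+O(1)$ \cite{I73,L91}, and they do achieve the capacity of PSK constellations of prime power order \cite{CF09}. Limitations have also been found for group codes on discrete channels \cite{A71}, and for subgroups of $H^n$ with $H$ a fixed non-abelian group \cite{F92,IPE96}. These results concern a fixed alphabet or a fixed type of group. In this paper we allow all finite orthogonal groups, and we write $\CGU(P)$ for the largest rate at which their orbits have vanishing error probability.

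In Section~\ref{sec:construct}, we construct GU codes whose rate is asymptotically twice the abelian limit. They are obtained by permuting the words of a much shorter code, which is a vector form of permutation modulation \cite{S65}. Decoding them is a matching problem of the kind studied in database alignment \cite{DCK19} and bee identification \cite{TTV19}, and we borrow from that work the analysis of errors by cycles.

In Section~\ref{sec:structure}, we show that no other mechanism is available. At a negligible cost in rate, every reliable GU code decomposes into solvable parts and parts of this permutation type. The closest earlier results are the bound of Kempe, Pyber and Shalev \cite{KPS07} on permutation groups of large minimal degree, and Green's analysis of the width of transitive sets \cite{G20}. We use one of Green's propositions, and our converse results depend on the classification of finite simple groups.

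Solvable groups are treated in Section~\ref{sec:solvable}. In Section~\ref{sec:distance}, we deduce that a unit-norm GU frame in high dimension $n$ with minimum distance $\delta$ has at most $(c/\delta)^{n/2}$ vectors (Theorem~\ref{thm:distance}). Unrestricted spherical codes have exponent $n$ in place of $n/2$.

Our main results are in Section~\ref{sec:capacity}. Theorem~\ref{thm:gap} answers the question above:
\[
\CGU(P)<C(P)\qquad\text{for every }P>0 .
\]
Theorem~\ref{thm:high} gives the GU capacity at high SNR, including the constant term:
\[
\CGU(P)=\frac12\log\frac{P}{\log P}+\kappa+o(1),\qquad
\kappa=\limsup_{w\to\infty}\frac1w\log(2^w\Delta_w),
\]
where $\Delta_w$ is the largest density of a sphere packing in $\RR^w$. It is known that $0\le\kappa<0.402\log2$ \cite{KL78}. An exact evaluation of $\CGU$ would therefore also solve the asymptotic sphere packing problem.

We begin in Section~\ref{sec:prelim} by fixing notation and stating the published results that we use.

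%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{GU Frames As Channel Codes}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\em GU code} is an orbit $\SSS=G\phi$, where the {\em generating group} $G$ is a finite subgroup of $O(n)$ and $\phi\in\RR^n$ is the {\em generating vector}. It is a GU frame for its span. The vector $\phi$ may have a nontrivial stabilizer, and unitary groups are included through $\CC^m=\RR^{2m}$.

Throughout, logarithms are natural, $Z$ is a standard Gaussian vector, and $Q$ is the Gaussian tail function. On the channel $Y=X+Z$, maximum-likelihood decoding has the same error probability for all codewords, namely
\[
p_e(\SSS)=\Pr\{\|\phi+Z-x\|\le\|Z\|\text{ for some }x\in\SSS,\ x\ne\phi\}.
\]
This does not increase when $G$ is replaced by a subgroup, and it is at least $Q(d_{\min}/2)$, where $d_{\min}$ is the minimum distance. The {\em GU capacity} $\CGU(P)$ is the supremum of $\limsup\frac1n\log|\SSS|$ over all sequences of GU codes with $n\to\infty$, $\|\phi\|^2\le nP$ and $p_e\to0$.

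\subsection{Mutual information}

For a random vector $X$ in $\RR^m$ let $I(X)=I(X;X+Z)$. An orbit in place of $X$ stands for a uniformly chosen element of it. We use the following standard facts \cite{CT}.
\begin{itemize}
\item[(I1)] $I(X)$ is at most the sum of $I(X_i)$ over the components of $X$ in an orthogonal decomposition.
\item[(I2)] Conditioning on a discrete variable does not increase $I(X)$, and decreases it by at most the entropy of that variable. Hence $I(N\phi)\le I(G\phi)\le I(N\phi)+\log[G:N]$ for $N\le G$.
\item[(I3)] $I(X)\le m\,C(\EE\|X\|^2/m)$.
\item[(I4)] $(1-p_e(\SSS))\log|\SSS|\le I(\SSS)+\log2$.
\end{itemize}
To account for power we fix $\lambda>0$ and set
\[
J(X)=I(X)-\lambda\EE\|X\|^2 .
\]
Then (I1) and (I2) hold for $J$ as well. Let $\Lambda=\Lambda(\lambda)$ be such that $C(p)\le\lambda p$ for $p\ge\Lambda$. By (I3), we always have $J(X)\le C(\Lambda)m$, and $J(X)\le0$ if $\EE\|X\|^2\ge\Lambda m$. From (I2) and (I3) we also obtain:
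\begin{itemize}
\item[(I5)] If $\EE\|X\|^2\le\Lambda m$ and $X$ has an atom of mass at least $1-\theta$, then $I(X)/m$ is bounded by a quantity that depends only on $\theta,\Lambda$ and tends to $0$ with $\theta$.
\end{itemize}

\subsection{Finite linear groups}

An irreducible unitary group is {\em imprimitive} if it permutes the summands of a nontrivial direct sum decomposition, and {\em primitive} otherwise. The summands are then orthogonal \cite[Lemma~2.2]{G20}. If their number is as small as possible, they are permuted primitively. We write $G|_V$ for the group induced by $G$ on $V$, and $G^\infty$ for the last term of the derived series of $G$.
\begin{itemize}
\item[(G1)] A finite subgroup of $GL_k(\CC)$ has an abelian normal subgroup of index at most $\Jo(k)=(\max\{k,71\}+1)!$ \cite{C07}. In particular, it has no composition factor $A_b$ with $b\ge\max\{k,71\}+2$.
\item[(G2)] A finite solvable subgroup of $GL_k(\CC)$ has an abelian normal subgroup of index at most $9^k$ \cite{D70}.
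\item[(G3)] A primitive subgroup of $S_b$ that does not contain $A_b$ has order less than $50\,b^{\sqrt b}$ \cite{M02}.
\item[(G4)] There is an absolute $c>0$ such that the following holds for large $D$. A finite primitive subgroup of $U(D)$ in which the scalars have index at least $e^{D/\log D}$ has a normal subgroup $A_b$ with $b\ge cD/\log^4D$ \cite[Proposition~4.2]{G20}.
\item[(G5)] For large $b$, the only nontrivial irreducible representation of $A_b$ of degree less than $b^2/5$ is the standard one, on the vectors in $\RR^b$ with sum zero \cite{R77}.
\end{itemize}
We also need an elementary remark, which follows from $[R,R']\le R\cap R'$.
\begin{itemize}
\item[(G6)] If the images of two normal subgroups $R,R'$ under a homomorphism contain the same perfect group, then so does the image of $R\cap R'$.
\end{itemize}

\subsection{Packings}

Let $\BB(r)$ be the ball of radius $r$ in $\RR^w$. By Rankin's bound \cite{R55}, applied after lifting the ball to a hemisphere, a $d$-separated subset of $\BB(r)$ has at most
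\begin{equation}\label{eq:rankin}
e^{o(w)}\max\{1,\sqrt2\,r/d\}^w
\end{equation}
points, as $w\to\infty$ with $r/d$ fixed. The next lemma is a routine averaging argument.

\begin{lemma}\label{lem:pack}
A bounded measurable set $\Omega\subset\RR^w$ contains a $d$-separated set of at least $\Delta_w\vol\Omega/\vol\BB(d/2)$ points. For every $\ell>1$, a $d$-separated subset $\mathcal U$ of $\BB(r)$ satisfies
\[
|\mathcal U|\le\Delta_w(1-1/\ell)^{-w}(2r/d+4\ell)^w .
\]
\end{lemma}
\begin{proof}
For the first claim, average over translates of dense packings. For the second, take a maximal $2\ell d$-separated subset of $\RR^w$. Each Voronoi cell contains the ball of radius $\ell d$ about its center and lies in the ball of radius $2\ell d$. Shrink each cell about its center by the factor $1-1/\ell$. The shrunken cells are at least $2d$ apart. By averaging, a shrunken cell $\Omega$ contains at least $|\mathcal U|\vol\Omega/\vol\BB(r+2\ell d)$ points of some translate of $\mathcal U$. Together these points give a packing of density at least $(1-1/\ell)^w|\mathcal U|(d/2)^w/(r+2\ell d)^w$.
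\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing GU Codes}
\label{sec:construct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Abelian codes}

We first record a bound of Gilbert--Varshamov type.

\begin{prop}\label{prop:abelian}
For $0<\delta\le1/3$ and $w\ge2$, some abelian group $H\le O(w)$ has a free orbit on the unit sphere with minimum distance at least $\delta$ and with $|H|\ge\frac\delta2(3\delta)^{-\lfloor w/2\rfloor}$.
\end{prop}
\begin{proof}
Let $k=\lfloor w/2\rfloor$ and let $q\in[1/\delta,2/\delta]$ be prime. Call $c\in\mathbb F_q^k$ short if $\sum c_j^2<k/4$, using representatives $|c_j|\le q/2$. There are at most $e^{k/4}(\sum_{i\in\mathbb Z}e^{-i^2})^k\le3^k$ short words. A maximal linear code $H$ with no nonzero short word therefore satisfies $q|H|3^k\ge q^k$. Let $c\in H$ act on $\CC^k\subseteq\RR^w$ as $\mathrm{diag}(e^{2\pi ic_j/q})$. If $c\neq0$, it moves $k^{-1/2}(1,\dots,1)$ by a squared distance of at least $16\sum c_j^2/(kq^2)\ge\delta^2$.
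\end{proof}

\subsection{An example that exceeds the PSK limit}

Let $P$ be large. A greedy choice gives $b=\lfloor(P/(8\log P))^{w/2}\rfloor$ points $u_1,\dots,u_b$ in $\BB(\sqrt{Pw})$ with squared distances at least $8w\log P$. Let $S_b$ act on $\phi=(u_1,\dots,u_b)\in\RR^{bw}$ by permuting the $b$ components. Decoding each component separately gives $p_e\le b^2P^{-w}\to0$ as $w\to\infty$. The rate $\log(b!)/(bw)$ tends to $\frac12\log(P/(8\log P))$.

The components in this example have length of order $\log n$. This is why the code is not seen by arguments that assume a fixed alphabet, or a minimum distance of order $\sqrt n$.

\subsection{Wreath product codes}

The constant is improved by letting an abelian group carry half of the rate.

\begin{prop}\label{prop:lower}
As $P\to\infty$, $\CGU(P)\ge\frac12\log(P/\log P)+\kappa-o(1)$.
\end{prop}
\begin{proof}
Fix $\eta>0$ and $\ell>1$, and let $P$ be large. Let $w\to\infty$ along a sequence that attains $\kappa$, and put $r^2=Pw$ and $d^2=(1+\eta)w\log P$. Proposition~\ref{prop:abelian} gives a free orbit $Hu_0$ on the sphere of radius $r$, with minimum distance at least $2\ell d$ and
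\[
\tfrac1w\log|H|\ge\tfrac14\log P-O(\log\log P).
\]
The Voronoi cell of $u_0$ meets $\BB(r)$ in a convex set of volume $\vol\BB(r)/|H|$. Shrink this set about $u_0$ by the factor $1-1/\ell$, and call the result $\Omega$. The sets $h\Omega$, $h\in H$, lie in $\BB(r)$ and are at least $2d$ apart. By Lemma~\ref{lem:pack}, $\Omega$ contains $d$-separated points $u_1,\dots,u_b$ with
\[
b|H|\ge\Delta_w(1-1/\ell)^w(2r/d)^w .
\]
The set $\mathcal U=\bigcup_{i\ge1}Hu_i$ is $d$-separated, so $b|H|\le(1+2r/d)^w$. It follows that $\frac1w\log b\le\frac14\log P+O(\log\log P)$.

Let $G=H\wr S_b$ act on $\phi=(u_1,\dots,u_b)$. Then $\|\phi\|^2\le Pbw$, and the orbit has $|H|^bb!$ points. Its rate is at least
\[
\frac{\log(b|H|)-1}{w}\ge\kappa+\frac12\log\frac{P}{(1+\eta)\log P}+\log(1-1/\ell)-o(1).
\]

It remains to bound $p_e$. The log-likelihood ratio of $g\phi$ to $\phi$ is a sum over the cycles of the permutation underlying $g$. So if an error occurs, one is caused by an element that acts nontrivially on a single cycle. A given codeword $x$ causes an error with probability at most $e^{-\|x-\phi\|^2/8}$. At most $(2k+1)^w$ points of $\mathcal U$ lie within distance $kd$ of a point $u\in\mathcal U$, and hence for large $P$
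\[
\sum_{u'\in\mathcal U,\,u'\ne u}e^{-\|u-u'\|^2/8}\le2\cdot5^we^{-d^2/8}.
\]
A cycle of length $k\ge2$ is specified by a starting position and $k$ successive choices of $u'$, so these cycles contribute at most $b(2\cdot5^we^{-d^2/8})^k$. Each $Hu_i$ is $2d$-separated, so cycles of length one contribute at most $2b\,5^we^{-d^2/2}$. Therefore $p_e=O(b\,25^we^{-d^2/4})$, which tends to $0$ when $P$ is large. Finally, $\eta$ and $\ell$ were arbitrary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structure Of The Generating Group}
\label{sec:structure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that wreath products are the only source of large irreducible constituents that matters for the rate.

\subsection{Wreath blocks}

Let $M=W_1\oplus\dots\oplus W_b$ be an orthogonal sum of spaces of dimension $w$. A {\em twisted 3-cycle} is an isometry of order 3 that permutes three of the summands cyclically and is the identity on the others and on $M^\perp$.

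Suppose that $M$ is invariant under a finite orthogonal group $N$. We call $M$ a {\em wreath block} if the $W_i$ can be identified with one space $W$ so that, for some finite groups $H_0\trianglelefteq H\le O(W)$:
\begin{itemize}
\item[(W1)] $N|_M$ is contained in $\Gamma=(H_0\wr S_b)H$, where $H$ acts diagonally;
\item[(W2)] $N$ contains the group $L$ generated by the twisted 3-cycles in $H_0\wr S_b$, acting as the identity on $M^\perp$.
\end{itemize}
For $b\ge5$ the group $L$ is generated by conjugates of $A_b$, so it is perfect. It is normal in $\Gamma$. Dividing a twisted 3-cycle by an untwisted one shows that $L$ contains each element that acts as $h\in H_0$ in one position and as $h^{-1}$ in another. This has two consequences. The group $(H_0\wr S_b)/L$ is solvable. Also, every element of $H_0\wr S_{b-2}$ agrees on the first $b-2$ summands with some element of $L$.

\begin{lemma}\label{lem:wreath}
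Let a finite orthogonal group $G$ permute $W_1,\dots,W_b$ through $\pi:G\to S_b$, where $b\ge2w+200$. If the subgroup $R$ that acts trivially on $M^\perp$ satisfies $\pi(R)\supseteq A_b$, then $M$ is a wreath block for $G$.
\end{lemma}
\begin{proof}
Let $T$ be a set of $w+73$ indices, and let $R_T$ be the preimage in $R$ of the alternating group on $T$. For $j\notin T$, the kernel of $R_T$ on $W_j$ maps onto this alternating group, by (G1). By (G6) so does the intersection of these kernels. Thus every even permutation of $T$ is induced by an element of $G$ that is {\em supported} on $T$, meaning that it is the identity off $\bigoplus_{j\in T}W_j$.

We use the classical commutator identity for permutations. Suppose that $g,g'$ are supported on sets that meet only in $i$, and that $gW_i=W_j$ and $g'W_i=W_k$ with $j,k\ne i$. Then $gg'g^{-1}g'^{-1}$ is the twisted 3-cycle
\begin{equation}\label{eq:three}
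v\mapsto gv\mapsto g'v\mapsto v\qquad(v\in W_i).
\end{equation}
For $i\ne j$, let $\Gamma_{ij}$ be the set of maps $W_i\to W_j$ that are restrictions of twisted 3-cycles in $G$. It is nonempty by \eqref{eq:three}, and $\Gamma_{ij}^{-1}=\Gamma_{ji}$. The third index of such a 3-cycle can be moved anywhere outside $\{i,j\}$, by conjugating with an element supported away from $i$ and $j$. Hence \eqref{eq:three} shows that, for distinct $i,j,k$, any $f\in\Gamma_{ij}$ and $f'\in\Gamma_{ik}$ give a twisted 3-cycle $v\mapsto fv\mapsto f'v\mapsto v$ in $G$. In particular $f'f^{-1}\in\Gamma_{jk}$.

Identify each $W_j$ with $W=W_1$ by an element of $\Gamma_{1j}$. Every $\Gamma_{ij}$ then contains the identity, and $\Gamma_{jk}\Gamma_{ij}\subseteq\Gamma_{ik}$. So all the $\Gamma_{ij}$ equal one group $H_0$, and (W2) holds.

Let $H$ be the group induced on $W_1$ by its stabilizer in $G$. An element $g\in G$ acts on $M$ as a permutation composed with some $(h_1,\dots,h_b)\in H^b$. Conjugation by $g$ preserves twisted 3-cycles, so $h_jH_0h_i^{-1}=H_0$ for $i\ne j$. Thus all $h_i$ lie in one coset of $H_0$ and normalize $H_0$. This is (W1).
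\end{proof}

\subsection{Decomposing a representation}

\begin{theorem}[Structure of generating groups]\label{thm:structure}
For every $0<\eps<1$ there is a $D_1$ with the following property. Every finite group $G\le O(V)$, $\dim V=n$, has a subgroup $N$ with $\log[G:N]\le\eps n$, such that $V$ is an invariant subspace of an orthogonal representation $E\oplus M_1\oplus\dots\oplus M_k$ of $N$ of dimension at most $(1+\eps)n$, where
\begin{enumerate}
\item $E\subseteq V$, and its irreducible constituents have dimension at most $D_1$;
\item each $M_\nu$ is a wreath block with $b_\nu\ge1/\eps$ and $w_\nu\le(\log b_\nu)^2/16$;
\item $N$ contains $(N|_E)^\infty$, acting as the identity on every $M_\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi(D)=\eps(1-(\log eD)^{-1/2})$. Let $\Phi(G,V)$ be the sum of $D\psi(D)$ over the degrees $D$ of the irreducible constituents of $V\otimes\CC$, counted with multiplicity. Then $\Phi(G,V)\le\eps n$, and $\Phi$ does not increase on passing to a subgroup. We prove the theorem with $\log[G:N]\le\Phi(G,V)$, by induction on $|G|+n$.

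If a proper subgroup $G_1$ has $\log[G:G_1]\le\Phi(G,V)-\Phi(G_1,V)$, we apply the induction hypothesis to it. So assume that there is no such subgroup. Then whenever a subgroup $G_1$ breaks some constituents, of degrees $D_i$, into pieces of degrees at most $D_i/m$, we have
\begin{equation}\label{eq:tight}
\log[G:G_1]\ge\sum_iD_i\bigl(\psi(D_i)-\psi(D_i/m)\bigr)\ge\frac\eps2\sum_i\frac{D_i\log m}{(\log eD_i)^{3/2}} .
\end{equation}
Write $V=\bigoplus V_i$ with $V_i$ irreducible over $\RR$. Let $U$ be a constituent of $V_i\otimes\CC$, of degree $D_i$. Either $V_i\otimes\CC=U$, or $V_i$ is $U$ regarded as a real space.

\smallskip
{\em Step 1.} Let $D_i\ge D_0$, where $D_0$ is large in terms of $\eps$. We claim that $V_i$ is an invariant subspace of an orthogonal representation $\tilde V_i$ of $G|_{V_i}$ with these properties. It is a sum of $b_i\ge D_i/\log^5D_i$ orthogonal subspaces of dimension $w_i$, which are permuted through a homomorphism $\pi_i:G\to S_{b_i}$ whose image contains $A_{b_i}$. Moreover $\dim V_i\ge(b_i-1)w_i$, and $\ker\pi_i$ breaks $U$ into pieces of degree at most $D_i/(b_i-1)$. We drop the subscript from $b_i,D_i,\pi_i$ in the proof of the claim.

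Suppose that $G|_U$ is primitive. By \eqref{eq:tight} with $m=D$, its scalars have index greater than $e^{D/\log D}$. By (G4) it has a normal subgroup $A_b$ with $b\ge D/\log^5D$. By Clifford's theorem and (G5), $V_i=\mathrm{std}\otimes W$ as a representation of $A_b$. Conjugation defines $\pi:G\to\mathrm{Aut}(A_b)=S_b$. By Schur's lemma $g$ acts as $\pi(g)\otimes\sigma(g)$ for an orthogonal representation $\sigma$ on $W$. We take $\tilde V_i=\RR^b\otimes W$.

Suppose instead that $G$ permutes the summands of $U=U_1\oplus\dots\oplus U_b$ primitively through $\pi$, with $b\ge2$. Let $K=\ker\pi$. By (G3) and \eqref{eq:tight}, $\pi(G)$ contains $A_b$. Then \eqref{eq:tight} with $m=b$ and $\log[G:K]\le b\log b$ gives $D/b\le(2/\eps)(\log eD)^{3/2}$. If $V_i$ is $U$ regarded as a real space, we take $\tilde V_i=V_i$.

If $U=V_i\otimes\CC$, we can do the same once we know that each $U_j$ is invariant under complex conjugation. By \eqref{eq:tight}, $U$ remains irreducible under $G^\circ=\pi^{-1}(A_b)$. The subgroup of $G^\circ$ that stabilizes both $U_j$ and $U_k$ maps onto $A_{b-2}$. By (G1), so does its kernel on $U_j\oplus U_k$. Hence this subgroup and $K$ induce the same group on $U_j\oplus U_k$. Likewise, the stabilizer of $U_j$ in $G^\circ$ and $K$ induce the same group on $U_j$. By Mackey's irreducibility criterion, the $U_j$ are therefore irreducible and pairwise non-isomorphic representations of $K$. Complex conjugation permutes them, and this permutation commutes with $A_b$, so it is trivial. The claim follows.

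\smallskip
{\em Step 2.} Let $D=\max D_i$, and let $D_1$ be large in terms of $D_0$ and $\eps$. If $2D\le D_1$ we take $N=G$ and $E=V$. Otherwise, let $\pi:G\to S_b$ be given by Step 1 for a constituent of degree $D$. Call $i$ {\em linked} if $\pi$ factors through $G|_{V_i}$.

If $i$ is linked, then $D_i\ge b-1\ge D_0$ by (G1). So Step 1 applies to $V_i$, and $w_i\le4\log^5D$. The group $(\ker\pi_i)|_{V_i}$ is a subdirect product of finite subgroups of $O(w_i)$, so by (G1) it has no composition factor $A_b$. Hence $\pi(\ker\pi_i)$, which is normal in $\pi(G)$, is trivial. Thus $\pi(G)$ is a quotient of $\pi_i(G)$. It follows that $b_i=b$, and that $\pi_i=\pi$ after relabeling.

Let $M$ and $\tilde M$ be the sums of $V_i$ and of $\tilde V_i$ over the linked $i$. Then $\tilde M=W_1\oplus\dots\oplus W_b$, with summands of dimension $w=\sum w_i$ permuted through $\pi$, and $\dim M\ge(b-1)w$. In particular $\dim\tilde M\le(1+\eps)\dim M$. Applying \eqref{eq:tight} to $\ker\pi$ with $m=b-1$ gives
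\[
w\le(3/\eps)(\log eD)^{3/2}\le(\log b)^2/16 .
\]
If $i$ is not linked, the image under $\pi$ of the kernel of $G$ on $V_i$ contains $A_b$. By (G6), the same holds for the kernel on $M^\perp$. Lemma~\ref{lem:wreath} now shows that $\tilde M$ is a wreath block in $\tilde M\oplus M^\perp$.

\smallskip
{\em Step 3.} Let $A\trianglelefteq H$ be abelian of index at most $\Jo(w)$. Let $G_1$ consist of the elements of $G$ that act on $\tilde M$ within $(H_0\wr S_b)A$. Then
\[
\log[G:G_1]\le\log\Jo(w)\le D\psi(D)\le\Phi(G,M).
\]
We have $L\le G_1$, and $G_1|_{\tilde M}/L$ is solvable. So each element of $G_1^\infty$ agrees on $\tilde M$ with an element of $L$. Dividing by that element, we see that $G_1$ contains $(G_1|_{M^\perp})^\infty$, acting as the identity on $\tilde M$.

Apply the induction hypothesis to $G_1|_{M^\perp}$, and let $N$ be the preimage in $G_1$ of the resulting subgroup. Then $\log[G:N]\le\Phi(G,M)+\Phi(G,M^\perp)=\Phi(G,V)$, and $N$ contains $L$. The subgroups required by (W2) and by item 3 on $M^\perp$ are perfect. They therefore lie in $(G_1|_{M^\perp})^\infty$, and extend by the identity on $\tilde M$ to subgroups of $N$.
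\end{proof}

\subsection{Constituents of bounded dimension}

If the minimum distance is large, the action on $E$ can be made essentially solvable. Write $E=\bigoplus E_i$ with $E_i$ invariant under $N$ and $\dim E_i\le D_1$. Let $\phi_i$ be the component of $\phi\in V$ in $E_i$.

\begin{prop}\label{prop:small}
Let $\|\phi\|^2\le\Lambda n$, and let $G\phi$ have minimum distance $d_{\min}$. There is a subgroup $N_1\le N$ with $\log[N:N_1]\le\eps n$ that induces a solvable group on $N_1\phi_i$ for all but $O(n/d_{\min}^2)$ indices $i$. The implied constant depends only on $\eps$ and $\Lambda$.
\end{prop}
\begin{proof}
For $N_1\le N$, let $e_i(N_1)$ be the logarithm of the product of the orders of the non-abelian composition factors of the group induced on $N_1\phi_i$. This does not increase on passing to a subgroup, and it is at most $\log\Jo(D_1)$. Let $\eta=\eps/\log\Jo(D_1)$, and choose $N_1$ to minimize $\log[N:N_1]+\eta\sum_ie_i(N_1)$. Comparison with $N$ gives $\log[N:N_1]\le\eps n$.

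Let $R_i$ be the kernel of $N_1$ on $N_1\phi_i$. Let $\mathcal F$ be the set of normal subgroups $F$ of $N_1$ that contain some $R_i$ and are maximal subject to $N_1/F$ being non-solvable. Put $T(F)=\{i:R_i\le F\}$. Every index with a non-solvable action lies in some $T(F)$.

The group $N_1/F$ has a unique minimal normal subgroup, which is perfect. So $F/R_i$ contains every abelian normal subgroup of $N_1/R_i$ for $i\in T(F)$. By (G1), $[N_1:F]\le\Jo(D_1)$, and each $i$ lies in at most $2^{\Jo(D_1)}$ of the sets $T(F)$. For $i\in T(F)$ we have $e_i(F)\le e_i(N_1)-\log60$. The minimality of $N_1$ then gives $|T(F)|\le\eta^{-1}\log\Jo(D_1)$.

Let $R=\bigcap_{j\notin T(F)}R_j$. By (G6), the image of $R$ in $N_1/F$ contains the minimal normal subgroup, and hence so does the image of $R^\infty$. For $i\in T(F)$, the normal subgroup $R^\infty$ is thus not contained in $R_i$, so it moves $\phi_i$. By item 3 of Theorem~\ref{thm:structure}, some element of $N$ moves $\phi$ and changes only its components in $T(F)$. Therefore
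\[
d_{\min}^2\le4\sum_{i\in T(F)}\|\phi_i\|^2 .
\]
Summing over $F$ gives $|\mathcal F|=O(n/d_{\min}^2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvable Generating Groups}
\label{sec:solvable}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $s(\lambda)\ge0$ be the supremum of $J(Hx)/m$ over all $m$, all finite solvable groups $H\le O(m)$, and all $x\in\RR^m$. We bound $s(\lambda)$ in two ways.

\begin{prop}\label{prop:solvhigh}
For $P\ge1$, $s(1/P)\le\frac14\log P+O(1)$.
\end{prop}
\begin{proof}
By (G2) and (I2) we may assume that $H$ is abelian, at a cost of $m\log9$. Then $\RR^m$ is a sum of invariant lines and planes. On a line, $I\le\log2$. On a plane, the orbit lies on a circle of some radius $r$. Cutting the circle into arcs of length at most 1 gives $I\le\log(1+2\pi r)+O(1)$. Hence $J\le\frac12\log P+O(1)$ on each plane, and (I1) applies.
\end{proof}

Now fix $P>0$, and let
\begin{equation}\label{eq:lambda}
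\lambda=\frac1{2(1+P)},\qquad a=C(P)-\lambda P .
\end{equation}
The function $C(p)-\lambda p$ has its unique maximum $a$ at $p=P$. Our aim is to show that $s(\lambda)<a$. The idea is that the channel output is less variable than a Gaussian vector along every invariant of the group, and that solvable groups have many invariants.

\begin{lemma}\label{lem:clt}
Let $0<\tau<1$ and $\tau'=1-(1-\tau)^2$. Consider a sequence of vectors $v\in\RR^m$ and of spaces $\AAA$ of symmetric $m\times m$ matrices. Suppose that the spaces have a fixed dimension, are closed under squaring, and satisfy $\max_{0\ne A\in\AAA}\|A\|_{\rm op}/\|A\|_F\to0$. Let $\xi(y)$ be the orthogonal projection of $(yy^T-I)/\sqrt2$ onto $\AAA$, written in an orthonormal basis. Then $\xi(Z)$ converges in law to $\mathcal N(0,I)$. Along a subsequence, either $\|\xi(v+\sqrt\tau Z)\|\to\infty$ in probability, or $\xi(v+\sqrt\tau Z)$ converges in law to some $\mathcal N(\mu,\tau'I)$.
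\end{lemma}
\begin{proof}
The mean $\mu$ of $\xi(v+\sqrt\tau Z)$ is the projection of $(vv^T-(1-\tau)I)/\sqrt2$. For $A\in\AAA$ with $\|A\|_F=1$,
\[
\langle A,\xi(v+\sqrt\tau Z)-\mu\rangle=\sqrt{2\tau}\,\langle Av,Z\rangle+\tau(\langle AZ,Z\rangle-\mathrm{Tr}A)/\sqrt2 .
\]
This has variance $2\tau\|Av\|^2+\tau^2$. Since $A^2\in\AAA$ and $\|A^2\|_F\to0$, we have
\[
\|Av\|^2=1-\tau+\sqrt2\,\langle A^2,\mu\rangle=1-\tau+o(\|\mu\|).
\]
If $\mu$ is unbounded, Chebyshev's inequality gives the first alternative. Otherwise the variance tends to $\tau'$. Diagonalizing $A$ shows that each higher cumulant is $O(\|A\|_{\rm op}(1+\|Av\|^2))$, and so tends to 0. The same computation applies with $v=0$ and $\tau=1$.
\end{proof}

\begin{lemma}\label{lem:norm}
For $0<\tau<1$, the relative entropy of the law of $\|v+\sqrt\tau Z\|$ with respect to that of $\|Z\|$ is at least some $c(\tau)>0$, for all $m\ge1$ and $v\in\RR^m$.
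\end{lemma}
\begin{proof}
Otherwise the total variation distance tends to 0 along a sequence. If $m\to\infty$ along a subsequence, this contradicts Lemma~\ref{lem:clt} with $\AAA=\RR I$. If $m$ is bounded, then so is $v$, and the two laws coincide for some $m$ and $v$. But $e^{t^2/2}$ is integrable for the first law and not for the second.
\end{proof}

\begin{lemma}\label{lem:split}
Let $H\le O(m)$ be finite, solvable and irreducible, with $m$ large. Then one of the following holds, where $c_1$ is an absolute constant.
\begin{enumerate}
\item $H$ has an abelian subgroup of index at most $2e^{m/\log m}$.
\item For some $k\ge2$, $\RR^m$ is an orthogonal sum of $k$ subspaces of equal dimension, each invariant under a subgroup of index at most $\exp(c_1k^{2/3})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a complex constituent. If $H|_U$ is primitive, (G4) gives the first alternative. Otherwise $H$ permutes $b\ge2$ summands of $U$ primitively. By (G3) and solvability, the kernel $K$ of this action has index at most $50b^{\sqrt b}$. By Clifford's theorem $\RR^m$ is a sum of $k$ irreducible $K$-spaces of equal dimension. Here $k\ge b/2$, and $k\ge b$ if $\RR^m$ is $U$ regarded as a real space. This gives the second alternative unless $k=1$. In that case $b=2$, and $K$ is an irreducible subgroup of index 2 whose complexification is reducible. We then apply the same argument to $K$.
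\end{proof}

\begin{prop}\label{prop:solvgap}
With $\lambda$ and $a$ as in \eqref{eq:lambda}, $s(\lambda)<a$.
\end{prop}
\begin{proof}
Let $g(H,x)=am-J(Hx)$. The usual identity for mutual information gives
\[
g(H,x)=\KL\bigl(hx+Z\,\big\|\,\sqrt{1+P}\,Z\bigr),
\]
where $h$ is uniform on $H$. Rescale by $\sqrt\tau$, with $\tau=1/(1+P)$ and $v=\sqrt\tau x$. By data processing, $g$ is at least the relative entropy between the laws of any $H$-invariant function of $v+\sqrt\tau Z$ and of $Z$. In particular $g\ge c:=c(\tau)$. By (I1), $g$ is superadditive over invariant subspaces. By (I2), $g(H,x)\ge g(K,x)-\log[H:K]$ for $K\le H$. In the two cases of Lemma~\ref{lem:split} we thus have, respectively,
\begin{equation}\label{eq:two}
g\ge cm/2-\log2-m/\log m,\qquad g\ge ck-c_1k^{2/3}.
\end{equation}
Let $g_m$ be the infimum of $g$ over solvable groups and vectors in dimension $m$. We must show that $g_m\ge\gamma m$ for some $\gamma>0$.

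\smallskip
{\em Step 1: $g_m\to\infty$.} Suppose that $g(H,x)\le B$ along a sequence with $m\to\infty$. There are at most $B/c$ irreducible constituents. Keeping the largest, we may assume that $H$ is irreducible.

Fix $r$. We construct normal subgroups $H=K_0\ge K_1\ge\dots\ge K_r$ of $H$, with indices bounded along the sequence. Given $K_j$, take a $K_j$-irreducible subspace $V'$. Its dimension is at least $m/[H:K_j]$, and the value of $g$ for $K_j$ on $V'$ is bounded. By \eqref{eq:two}, the second case of Lemma~\ref{lem:split} holds for $K_j|_{V'}$, with $k$ bounded. So a subgroup of bounded index in $K_j$ acts reducibly on $V'$. Let $K_{j+1}$ be its normal core in $H$.

Let $\AAA_j$ be the space of symmetric matrices that commute with $K_j$. By construction $\AAA_0\subsetneq\dots\subsetneq\AAA_r$, and each space is invariant under conjugation by $H$. Every nonzero $K_r$-invariant subspace has dimension at least $m/[H:K_r]$. Hence $\dim\AAA_r$ is bounded, and all eigenvalues of matrices in $\AAA_r$ have multiplicity tending to infinity. After passing to a subsequence, Lemma~\ref{lem:clt} applies to $\AAA_r$, in a basis adapted to the $\AAA_j$.

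The first alternative of that lemma is impossible, since $\|\xi\|$ is $H$-invariant and $g\le B$. The norms of the components of $\xi$ in $\AAA_j\ominus\AAA_{j-1}$, $1\le j\le r$, are also $H$-invariant. They are independent under both limiting laws. By lower semicontinuity of relative entropy and Lemma~\ref{lem:norm}, $B\ge r\,c(\tau')$. This is false for large $r$.

\smallskip
{\em Step 2.} Let $B=2c_1$, and choose $m_0\ge2$ so that $g_m\ge2B$ for $m\ge m_0$. Choose $m_1\ge2m_0$ large in terms of $c,c_1,m_0$, and let $\gamma=\min\{c/(2m_0),B/m_1\}$. For $m<m_0$ we have $g_m\ge c\ge\gamma m$. We show by induction that
\[
g_m\ge\gamma m+B\qquad(m\ge m_0).
\]
For $m\le m_1$ this follows from $g_m\ge2B$. Let $m>m_1$. If $H$ is reducible, split the space into two invariant subspaces. The larger has dimension at least $m_0$, so superadditivity gives the claim.

If $H$ is irreducible, apply Lemma~\ref{lem:split}. In the first case, the claim follows from \eqref{eq:two}, since $\gamma\le c/4$. In the second case with $m/k\ge m_0$, induction gives $g\ge\gamma m+kB-c_1k\ge\gamma m+B$. In the second case with $m/k<m_0$, the number $k>m_1/m_0$ is large, and \eqref{eq:two} gives $g\ge ck/2+B\ge\gamma m+B$.
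\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distance Properties Of GU Frames}
\label{sec:distance}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now combine the last two sections. Let $\lambda>0$ be arbitrary. If $(u_1,\dots,u_b)$ is the component of $\phi$ in a wreath block, we define the {\em inner vector} of the block as $X=hu_i$, where $h\in H_0$ and $i$ are uniform and independent. We call the block {\em light} if $\sum\|u_i\|^2\le\Lambda bw$.

\begin{lemma}\label{lem:reduce}
Consider a sequence of GU codes with $n\to\infty$ and $p_e\to0$, each decomposed by Theorem~\ref{thm:structure} with the same $\eps$. Then
\[
J(G\phi)\le s(\lambda)\dim E+\sum_{\nu\ \mathrm{light}}b_\nu\max\{J(X_\nu),0\}+(\eta(\eps)+o(1))n,
\]
where $\eta(\eps)$ depends only on $\eps,\lambda$ and tends to $0$ with $\eps$.
\end{lemma}
\begin{proof}
We may assume that $\|\phi\|^2\le\Lambda n$, since otherwise $J(G\phi)\le0$. Passing to the subgroup $N_1$ of Proposition~\ref{prop:small} costs at most $2\eps n$. We then apply (I1). Since $d_{\min}\to\infty$, the $E_i$ with a non-solvable action have total dimension $o(n)$, and contribute $o(n)$. The other $E_i$ contribute at most $s(\lambda)\dim E$. Wreath blocks that are not light contribute at most 0.

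On a light block we may enlarge the group to $\Gamma$, by (I2). A uniform point of the orbit is then $hX'$. Here $h\in H$ is uniform and acts diagonally, and $X'$ is independent of $h$ and uniform on the orbit of $H_0\wr S_b$. With $Y=hX'+Z$,
\[
I(hX')=I(h;Y)+I(X';Y\mid h)\le I(h;Y\mid X')+I(X').
\]
Given $X'$, the vector $hX'$ lies in a fixed subspace of dimension at most $w^2$. So the first term is at most $w^2C(\Lambda bw)$, which is $o(bw)$ as $b\to\infty$. Each of the $b$ components of $X'$ has the law of $X$, so $I(X')\le bI(X)$.
\end{proof}

For very reliable codes the wreath blocks carry no information.

\begin{prop}\label{prop:strong}
For any sequence of GU codes with $n\to\infty$ and $p_e\le e^{-\sqrt n}$, we have $J(G\phi)\le(s(\lambda)+o(1))n$.
\end{prop}
\begin{proof}
For large $n$ we have $d_{\min}^2\ge\sqrt n$. Fix $0<\theta<1/2$, and apply Lemma~\ref{lem:reduce} with $\eps<1/6$. In a light block, at least $(1-\theta)b\ge3$ indices have $\|u_i\|^2\le\Lambda w/\theta$. A twisted 3-cycle on three such indices moves $\phi$ by a squared distance of at most $12\Lambda w/\theta=O(\log^2n)$. So for large $n$ every such 3-cycle in $L$ fixes $\phi$. This means that $hu_i=u_j$ for all $h\in H_0$ and all such indices $i\ne j$. Hence $X$ has an atom of mass at least $1-\theta$. Apply (I5), and let $\eps$ and $\theta$ tend to 0.
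\end{proof}

By (I4) and Proposition~\ref{prop:solvhigh}, GU codes with $p_e\le e^{-\sqrt n}$ have rate at most $\frac14\log P+O(1)$. In particular this applies to all GU codes with a positive error exponent. In geometric terms we obtain the following theorem.

\begin{theorem}[Size of GU frames]\label{thm:distance}
There are absolute constants $c_2,c_3>0$ such that the following holds for $0<\delta\le1/3$ and $n\ge n_0(\delta)$. Every GU code on the unit sphere of $\RR^n$ with minimum distance at least $\delta$ has at most $(c_2/\delta)^{n/2}$ vectors. Some such code with an abelian generating group has at least $(c_3/\delta)^{n/2}$ vectors.
\end{theorem}
\begin{proof}
Scale the code to power $P=16/\delta^2$. Then $d_{\min}\ge4\sqrt n$, so $p_e\le\Pr\{\|Z\|\ge2\sqrt n\}\le e^{-n/2}$. Propositions~\ref{prop:strong} and~\ref{prop:solvhigh} with $\lambda=1/P$, together with (I4), give
\[
\tfrac1n\log|\SSS|\le s(1/P)+1+o(1)\le\tfrac12\log(1/\delta)+O(1).
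\]
The lower bound is Proposition~\ref{prop:abelian}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Capacity Of GU Codes}
\label{sec:capacity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to bound the information in a wreath block when $p_e$ tends to 0 slowly.

\subsection{Reliability inside a wreath block}

In this subsection we consider a sequence of light wreath blocks with $b\to\infty$ and $w\le(\log b)^2/16$, in codes with $p_e\le1/2$. Put $q=(\log b)^3/b$.

\begin{lemma}\label{lem:good}
There is a set of $b-o(b)$ indices, called good, such that $p_e(H_0u_i)\le q$ for each good $i$, and distinct points of $\bigcup_{i\ \mathrm{good}}H_0u_i$ have squared distance at least $(4-o(1))\log b$.
\end{lemma}
\begin{proof}
Relabel so that $z^2=\|u_{b-1}\|^2+\|u_b\|^2\le2\Lambda w$. Let $\SSS^\circ$ be the orbit of $(u_1,\dots,u_{b-2})$ under the full group $H_0\wr S_{b-2}$. Each of its words extends to a word of $L\phi$ whose last two components in the block have total norm $z$.

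To decode $\SSS^\circ$, supply pure noise for these two components, simulate the channel outside the block, and use the decoder of $L\phi$. With the true last two components, this decoder succeeds with probability at least $1/2$. Their likelihood ratio with respect to pure noise has second moment $e^{z^2}$. By the Cauchy--Schwarz inequality,
\[
1-p_e(\SSS^\circ)\ge\tfrac14e^{-2\Lambda w}.
\]
Errors caused by changes in disjoint sets of positions are independent events. So the probabilities of any such family of errors sum to at most $2\Lambda w+\log4$, and only $O(w/q)=o(b)$ of them can exceed $q$.

We apply this twice. First, only $o(b)$ indices have $p_e(H_0u_i)>q$. Second, call a pair $\{i,j\}$ close if, for some $h\in H_0$, the distance $y=\|hu_j-u_i\|$ is positive and $Q(y/\sqrt2)>q$. Putting $hu_j$ in position $i$ and $h^{-1}u_i$ in position $j$ gives a word of $\SSS^\circ$ at distance $\sqrt2\,y$. This word causes an error with probability $Q(y/\sqrt2)$. Hence a maximal family of disjoint close pairs has $o(b)$ members.

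Discard these pairs, the indices of the first kind, and $b-1,b$. Any two distinct points in the remaining orbits are at a distance $y$ with $Q(y/\sqrt2)\le q$. Within one orbit this holds because $Q(y/2)\le q$. Thus $y^2\ge(4-o(1))\log b$.
\end{proof}

Let $\mathcal R$ be the set of triples $(R,p,\beta)\in[0,\infty)^3$ that satisfy the following conditions. The three entries will be the rate and the power of an inner vector, and the limit of $(\log b)/w$.
\begin{itemize}
\item[(a)] $R\le C(p)$.
\item[(b)] $R\le\beta+s(\lambda)+\lambda p$.
\item[(c)] If $\beta>0$, then $R\le\frac12\log\max\{1,p/(2\beta)\}$.
\item[(d)] If $\beta>0$ and $\ell>1$, then $R\le\kappa-\log2-\log(1-1/\ell)+\log(\sqrt{p/\beta}+4\ell)$.
\item[(e)] If $\alpha\ge0$, $\sigma>0$ and $(1-\alpha)^2p+\sigma^2-1-\log\sigma^2<2\beta$, then $R\le\beta+C(\alpha^2p/\sigma^2)$.
\end{itemize}
Let $t(\lambda)=\sup_{\mathcal R}(R-\lambda p)$. Since $(0,0,0)\in\mathcal R$, we have $t(\lambda)\ge0$.

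\begin{lemma}\label{lem:inner}
The inner vector satisfies $J(X)\le(t(\lambda)+o(1))w$.
\end{lemma}
\begin{proof}
We may pass to subsequences freely, so assume that $(\log b)/w\to\beta\in[0,\infty]$. Fix $\theta>0$, and let $T$ be the set of good indices with $\|u_i\|^2\le\Lambda w/\theta$. It contains a fraction at least $1-\theta-o(1)$ of all indices. If $\beta=\infty$, Lemma~\ref{lem:good} shows that $\bigcup_{i\in T}H_0u_i$ is eventually a single point, and (I5) gives the claim.

Let $\beta<\infty$, so that $w\to\infty$. Divide $T$ into a bounded number of classes, each with $\|u_i\|^2/w\in[p-\theta,p]$ for some fixed $p>0$. Let $X_p$ be $X$ conditioned on one class, and assume that $I(X_p)/w\to R$. We check that $(R,p,\beta)\in\mathcal R$.

Condition (a) is (I3). The support of $X_p$ lies in $\BB(\sqrt{pw})$, and its squared distances are at least $(4\beta-o(1))w$. So \eqref{eq:rankin} gives (c), and Lemma~\ref{lem:pack} gives (d). By (I2),
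\[
I(X_p)\le\log b+\max_iI(H_0u_i),
\]
where $i$ runs over the class. Each $H_0u_i$ is a GU code in dimension $w$ with $p_e\le q\le e^{-\sqrt w}$. Proposition~\ref{prop:strong} therefore gives (b).

For (e) we use the standard change of measure behind the sphere-packing bound. Send $x\in H_0u_i$ through the channel $\alpha x+\sigma Z$, and keep the original decoder. Under this channel, its log-likelihood ratio to the true channel has variance $O(w)$ and mean at most $\beta'w$, with $\beta'<\beta$ fixed. For $\beta'<\beta''<\beta$, the error probability is thus at most $o(1)+e^{\beta''w}q$, which tends to 0. By Fano's inequality, $\log|H_0u_i|\le wC(\alpha^2p/\sigma^2)+o(w)$. This gives (e).

Hence $J(X_p)\le(t(\lambda)+\lambda\theta+o(1))w$ for each class. Treat the indices outside $T$ as one more class, which contributes at most $(\theta+o(1))C(\Lambda)w$. The class label has bounded entropy. Apply (I2) and let $\theta\to0$.
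\end{proof}

Since Lemma~\ref{lem:inner} holds for every sequence, its error term is uniform in the block as $b\to\infty$. We insert it into Lemma~\ref{lem:reduce}, let $n\to\infty$ and then $\eps\to0$, and use (I4). The result is that for all $P,\lambda>0$,
\begin{equation}\label{eq:converse}
\CGU(P)\le\max\{s(\lambda),t(\lambda)\}+\lambda P .
\end{equation}

\subsection{Arbitrary SNR}

\begin{theorem}[GU codes do not achieve capacity]\label{thm:gap}
For every $P>0$, $\CGU(P)<\frac12\log(1+P)$.
\end{theorem}
\begin{proof}
Take $\lambda$ and $a$ from \eqref{eq:lambda}. By Proposition~\ref{prop:solvgap}, $s(\lambda)=a-\gamma$ with $\gamma>0$. By \eqref{eq:converse} it suffices to show that $t(\lambda)<a$.

Suppose not. By (a), there is a sequence in $\mathcal R$ with $R-\lambda p\to a$, and along it $p\to P$ and $R\to C(P)$. Put $\rho=P/(1+P)$. By (b) and (c), we may assume that the third entries converge to some $\beta\in[\gamma,\rho/2]$. The hypothesis of (e) is a strict inequality, so $(C(P),P,\beta)$ also satisfies (e).

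For $0<z<\log(1+P)$, choose $\sigma^2=e^z$ and $\alpha^2P=1+P-e^z$. Then $C(\alpha^2P/\sigma^2)=C(P)-z/2$. With $r_z=\sqrt{1-(1-\rho)e^z}$, the left side of the hypothesis of (e) equals
\[
f(z)=(1-\rho)\frac{(e^z-1)^2}{(\sqrt\rho+r_z)^2}+e^z-1-z .
\]
Note that $\rho<\log(1+P)$. We claim that $f(z)<z$ for $0<z\le\rho$.

The number $e^\rho-1-\rho$ is at most $\rho$. It is also at most $r_\rho^2=\sum_{k\ge2}(k-1)\rho^k/k!$, and hence at most $\sqrt\rho\,r_\rho$. That is, $e^\rho-1\le\sqrt\rho(\sqrt\rho+r_\rho)$. For $z\le\rho$ we have $r_z\ge r_\rho$ and $e^z-1\le(z/\rho)(e^\rho-1)$. Therefore
\[
f(z)\le(1-\rho)z^2/\rho+(e-2)z^2\le\bigl(1-(3-e)\rho\bigr)z<z .
\]
By continuity, $f(z)<2\beta$ for some $z>2\beta$. Then (e) gives $C(P)\le\beta+C(P)-z/2<C(P)$, a contradiction.
\end{proof}

\subsection{High SNR}

\begin{theorem}[GU capacity at high SNR]\label{thm:high}
As $P\to\infty$,
\[
\CGU(P)=\frac12\log\frac P{\log P}+\kappa+o(1).
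\]
Equivalently, the gap to the Shannon capacity is $\frac12\log\log P-\kappa+o(1)$.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, take $\lambda=1/(2P)$ in \eqref{eq:converse}. By Proposition~\ref{prop:solvhigh}, $s(\lambda)\le\frac14\log P+O(1)$. Fix $0<\eta<1/4$ and $\ell>1$, and put $\beta_0=(\frac14-\eta)\log P$. Let $(R,p,\beta)\in\mathcal R$.

If $\beta\le\beta_0$, then (b) gives $R-\lambda p+\lambda P\le(\frac12-\eta)\log P+O(1)$. For large $P$ this is below the claimed value. If $\beta>\beta_0$, write $p=zP$. Then (d) gives
\[
R-\lambda p+\lambda P\le\frac12\log\frac{P}{4\beta_0}+\kappa-\log(1-1/\ell)
+\Bigl[\log\bigl(\sqrt z+4\ell\sqrt{\beta_0/P}\bigr)+\frac{1-z}2\Bigr].
\]
As $P\to\infty$, the supremum of the bracket over $z\ge0$ tends to $\frac12\max_z(\log z+1-z)=0$. Since $4\beta_0=(1-4\eta)\log P$, the theorem follows on letting $\eta\to0$ and $\ell\to\infty$.
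\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that geometric uniformity costs rate on the Gaussian channel at every SNR, whatever the generating group. At high SNR the cost is $\frac12\log\log P-\kappa+o(1)$. The best rate is approached by wreath products of an abelian group with a symmetric group, acting on a dense sphere packing.

The benefit of non-abelian groups depends on the criterion. They asymptotically double the rate if the error probability need only vanish. They add at most a constant to the best abelian rate at a given minimum distance.

We have not determined $\CGU(P)$ at any fixed $P$, and the proof of Theorem~\ref{thm:gap} gives no numerical value for the gap. A natural next question is whether non-abelian groups exceed the PSK limit at low SNR as well.

\end{document}
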